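# A short proof of the parking phase transition on transitive unimodular graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damron, Gravner, Junge, Lyu and Sivakoff proved that the parking process on a transitive unimodular graph has a phase transition at car density $1/2$. We give a short, self-contained proof of their full theorem. Its main step is an elementary inequality that bounds an exponential moment at one density by a mean at a higher density. This gives the subcritical statement, and the critical and supercritical statements follow by monotonicity. The proof needs a weaker hypothesis than the original. It also shows that the expected number of visits to a site is finite at every density below $1/2$.

## 1. Introduction

### The model

Let $G$ be a connected, locally finite graph with a root $o$. Let $K$ be a Markov kernel that moves along the edges of $G$; it need not be reversible. Let $\Gamma$ be a group of automorphisms of $G$ preserving $K$. Throughout, $\Gamma$ is *transitive* on vertices and *unimodular*:
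$$|\Gamma_u v|=|\Gamma_v u|\quad\text{for all vertices }u,v,$$
where $\Gamma_u$ is the stabilizer of $u$. By transitivity and local finiteness, $K$ has a smallest positive entry, which we call $\kappa$.

A configuration $\xi=(\xi_x)_{x\in G}$ puts at each site $x$ either a *spot*, written $\xi_x=\star$, or a *car*. For a car, $\xi_x$ is its *itinerary*: an infinite path from $x$, together with a tie-breaking label in $[0,1]$ for each time. Under $\mathbb P_p$ the $\xi_x$ are independent, and $\xi_x$ is a car with probability $p$. The itinerary of a car at $x$ has law $\nu_x$, under which the path is a $K$-walk and the labels are independent uniform variables.

We name cars by their starting sites. Let $C_t$ be the set of unparked cars and $S_t$ the set of vacant spots at time $t$. Initially all cars are unparked and all spots are vacant. At time $t\ge1$, every car in $C_{t-1}$ *visits* the next vertex of its path. If a spot in $S_{t-1}$ is visited, the visitor with the smallest current label parks there forever, and the spot is no longer vacant. Equal labels have probability zero, and we resolve them by a fixed ordering of the vertices.

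Let $V_t$ be the number of visits to $o$ at times $1,\dots,t$, and let $V=\lim_t V_t$.

Call $y$ *accessible* from $x$ if $K^n(x,y)>0$ for some $n\ge0$. We assume:

> **(H)** Infinitely many vertices are accessible from each vertex.

**Theorem.** *Suppose that $\Gamma$ is transitive and unimodular and that (H) holds.*

*(i) If $p\ge1/2$, then $V=\infty$ almost surely, and $\mathbb E_pV_t=(2p-1)t+o(t)$.*

*(ii) If $p<1/2$, then $\mathbb E_pV<\infty$. In particular, $V<\infty$ almost surely.*

### Previous results

The main theorem of Damron, Gravner, Junge, Lyu and Sivakoff [5, Theorem 2.1] consists of (i), the almost sure finiteness in (ii), and $\mathbb E_pV<\infty$ for sufficiently small $p$. They ask whether the mean is finite for all $p<1/2$ [5, Open Question 2].

In place of (H) they assume *infinite accessibility*: there are $\varphi\in\Gamma$ and a vertex $u$ such that $\{\varphi^nu:n\ge0\}$ is infinite and $u$ is accessible from $\varphi u$. In that case the vertices $\varphi^{-n}u$ are distinct and accessible from $u$, so (H) holds by transitivity. The theorem above therefore contains theirs.

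Cabezas, Rolla and Sidoravicius [3, 4] proved the recurrence statement for closely related continuous-time systems, using mass transport and finite modification. Finiteness of the mean was proved for all $p<1/2$ on $\mathbb Z$ by Przykucki, Roberts and Scott [9], and for $p$ up to order $d^{-2}$ on $\mathbb Z^d$ by Damron, Lyu and Sivakoff [6]. Johnson, Junge, Lyu and Sivakoff [7] obtained near-critical bounds in continuous time on $\mathbb Z$ and on bidirected regular trees.

The strongest result on $\mathbb Z^d$ is due to Bou-Rabee and Panagiotis [2]. For simple random walk, they prove finiteness of the mean for every $p<1/2$. They also find the exponent of the parking-time tail and the order of divergence of the mean, and they allow more general initial laws.

### What is new

The main contribution is the simplicity of the proof. At density $q<1/2$, conservation of mass forces every finite set $A$ to contain at least $(1-2q)|A|$ vacant spots on average. Lemma 3 converts this mean at density $q$ into an exponential bound at any density $p<q$. An unparked car has no vacant spot in its range, so its chance of being unparked is exponentially small in the size of that range. This gives (ii), and letting $p\uparrow1/2$ gives (i).

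The two closest proofs need more.

* **The proof in [5]** obtains (i) from ergodicity, a zero–one law, a recursion for $\mathbb E_pV_t$, a second moment bound, and the Paley–Zygmund and FKG inequalities. Its bound on $\mathbb E_pV$ is a separate argument, using a combinatorial "busy set" lemma, a count of connected subgraphs, and exit-time generating functions. Here Lemmas 3 and 4 and a short finite-modification step replace all of these.
* **The subcritical proof in [2]** (see its Section 1.7) tilts the initial law and bounds a covariance by the derivative of the survival probability. It then integrates the resulting differential inequality and applies the Donsker–Varadhan theorem. Here Lemma 3, which is just $e^u-1\le ue^u$ and an induction, replaces the tilt, the covariance bound and the differential inequality. An elementary exit-time bound, valid for all our kernels, replaces Donsker–Varadhan.

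To our knowledge, two consequences are also new. The mean is finite for every $p<1/2$ in the full generality of [5], which answers the first part of its Open Question 2 as posed. Infinite accessibility can also be weakened to (H), which is necessary (Section 4).

The idea of counting vacant spots in the range of a tagged car while raising the density comes from [2]. Lemma 1 is the standard mass-transport principle [8, Chapter 8]. Forms of the identities (1) and (2) and of Lemma 2 appear in [2, 4, 5], and the final finite-modification step follows [3, 4, 5]. Lemma 3 uses the usual coordinate-by-coordinate method for exponential moments. Range estimates like Lemma 4 are classical for reversible walks [1]. Everything we use is proved below.

## 2. Four lemmas

### Conservation

**Lemma 1.** *If $m(x,y)\ge0$ and $m(\gamma x,\gamma y)=m(x,y)$ for all $\gamma\in\Gamma$, then $\sum_y m(o,y)=\sum_x m(x,o)$.*

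*Proof.* By linearity, we may assume that $m$ is the indicator of the orbit of a single pair $(u,v)$. By transitivity, the two sums equal $\sum_y m(u,y)=|\Gamma_uv|$ and $\sum_x m(x,v)=|\Gamma_vu|$. These are equal by unimodularity. ∎

Taking $m=K$ shows that $K$ is doubly stochastic. Now put
$$c_t(p)=\mathbb P_p(o\in C_t),\qquad s_t(p)=\mathbb P_p(o\in S_t).$$
Let $m(x,y)$ be the probability that a car from $x$ has parked at $y$ by time $t$. Lemma 1 gives $p-c_t(p)=(1-p)-s_t(p)$, that is,
$$s_t(p)=1-2p+c_t(p).\tag{1}$$
Next let $m(x,y)$ be the probability that a car from $x$ visits $y$ at time $k+1$. Lemma 1 gives $c_k(p)=\mathbb E_p(V_{k+1}-V_k)$, so
$$\mathbb E_pV_t=\sum_{k=0}^{t-1}c_k(p).\tag{2}$$

### Replacing spots by cars

Write $\xi\le\xi'$ if $\xi'$ is obtained from $\xi$ by replacing some spots by cars. Primes will refer to the process started from $\xi'$. For $p\le p'$, the usual sitewise coupling of $\mathbb P_p$ and $\mathbb P_{p'}$ has $\xi\le\xi'$.

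Each step of the process updates a site using only that site, its neighbours, and the cars standing on them. Hence, for a finite set $A$, the set $A\cap S_t$ depends only on the finitely many coordinates $\xi_x$ within distance $t$ of $A$.

**Lemma 2.** *Let $\xi\le\xi'$.*

*(a) For all $t$, we have $C_t\subseteq C'_t$ and $S_t\supseteq S'_t$. In particular, every visit made in $\xi$ is also made in $\xi'$.*

*(b) If $\xi$ and $\xi'$ differ at no more than one site, then for all $t$ and all finite $A$,*
$$0\le|A\cap S_t|-|A\cap S'_t|\le2.$$

*Proof.* (a) The inclusions hold at time $0$. Assume them at time $t-1$. A spot in $S'_t$ lies in $S'_{t-1}\subseteq S_{t-1}$ and is visited at time $t$ by no car of $C'_{t-1}\supseteq C_{t-1}$. So it lies in $S_t$.

Now suppose that a car of $C_{t-1}$ parks at time $t$ in $\xi'$. Its spot lies in $S'_{t-1}\subseteq S_{t-1}$, and all its competitors in $\xi$ are also competitors in $\xi'$. So it parks in $\xi$ too. Thus $C_t\subseteq C'_t$.

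(b) Cars at distance more than $t$ from $A$ are irrelevant, so we may assume that $\xi$ has a finite number $N$ of cars. The complement of $S_t$ consists of $N$ starting sites and $N-|C_t|$ filled spots, so it has size $2N-|C_t|$. Likewise, the complement of $S'_t$ has size at most $2N+2-|C'_t|$. By (a), $|C'_t|\ge|C_t|$ and $S'_t\subseteq S_t$. Hence $|S_t\setminus S'_t|\le2$. ∎

### Comparing two densities

Jensen's inequality says that $\mathbb E_pe^f\ge e^{\mathbb E_pf}$. For increasing functions with small increments, raising the density on the right reverses it.

**Lemma 3.** *Let $0<p<q\le1$, and let $f$ be a bounded measurable function of finitely many coordinates of $\xi$. Suppose that replacing one spot by a car always increases $f$ by an amount in $[0,\log(q/p)]$. Then*
$$\mathbb E_p\,e^{f}\le e^{\mathbb E_qf}.$$

*Proof.* First suppose that $f$ depends on one coordinate. Subtracting a constant, assume $f(\star)=0$. Then $0\le f\le\log(q/p)$, so $e^f-1\le fe^f\le(q/p)f$. Therefore
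$$\mathbb E_pe^f\le1+\frac qp\,\mathbb E_pf=1+\mathbb E_qf\le e^{\mathbb E_qf}.$$

In general, let $g$ be obtained from $f$ by integrating out one coordinate at density $q$. Then $g$ satisfies the hypothesis and depends on fewer coordinates. Apply the one-coordinate case with the other coordinates held fixed, and then use induction:
$$\mathbb E_pe^f\le\mathbb E_pe^g\le e^{\mathbb E_qg}=e^{\mathbb E_qf}.\qquad∎$$

### The range of one walk

Let $(X_t)$ be a $K$-walk from $o$, with range $R_t=\{X_0,\dots,X_t\}$. Write $\mathbf E$ for expectation over this walk.

**Lemma 4.** *For $0<\theta<1$,*
$$\sum_{t\ge0}\mathbf E\,\theta^{|R_t|}\le\frac2\kappa\sum_{n\ge1}n^2\theta^n<\infty.$$

*Proof.* Let $A$ be a set of $n\ge1$ vertices. Let $h(x)$ be the expected exit time from $A$ of a walk started at $x$, and let $M=\max h$. By (H), from every point of $A$ there is a self-avoiding path that leaves $A$ in at most $n$ steps, each of probability at least $\kappa$. Thus the exit time has a geometric tail, and $M<\infty$.

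We have $h=0$ off $A$ and $h-Kh=1$ on $A$. Hence
$$\frac{\kappa M^2}{n}\le\sum_{x,y}K(x,y)\bigl(h(x)-h(y)\bigr)^2=2\sum_xh(x)\bigl(h(x)-Kh(x)\bigr)\le2nM.$$
The first inequality is Cauchy–Schwarz along one of the paths above, started at a maximizer of $h$. The equality holds because $K$ is doubly stochastic. So $M\le2n^2/\kappa$.

Apply this bound, with $A=R_t$, at the first time $t$ that $|R_t|=n$. By the strong Markov property, the expected number of times at which $|R_t|=n$ is at most $2n^2/\kappa$. Multiply by $\theta^n$ and sum over $n$. ∎

## 3. Proof of the theorem

### Part (ii)

The case $p=0$ is trivial. Fix $0<p<q<1/2$ and put
$$\lambda=\tfrac12\log(q/p),\qquad\theta=e^{-\lambda(1-2q)}<1.$$
Fix $t$, and for a finite set $A$ let $Z_A=|A\cap S_t|$. By (1) and transitivity,
$$\mathbb E_qZ_A=s_t(q)\,|A|\ge(1-2q)|A|.$$
By Lemma 2(b), the function $f=-\lambda Z_A$ satisfies the hypothesis of Lemma 3. Markov's inequality and Lemma 3 give
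$$\mathbb P_p(Z_A\le2)\le e^{2\lambda}\,\mathbb E_pe^{-\lambda Z_A}\le e^{2\lambda}e^{-\lambda\mathbb E_qZ_A}\le\frac qp\,\theta^{|A|}.\tag{3}$$

Now fix an itinerary $w$ from $o$, and let $A=R_t(w)$ be the range of its path up to time $t$. Let $\xi^w$ and $\xi^\star$ be the configurations obtained from $\xi$ by setting $\xi_o$ equal to $w$ and to $\star$, respectively.

Suppose that the car from $o$ is unparked at time $t$ in $\xi^w$. Every site of $A$ is then its starting site or a site it has visited, so $Z_A(\xi^w)=0$. Since $\xi^\star\le\xi$ and $\xi^\star\le\xi^w$, Lemma 2(b) gives
$$Z_A(\xi)\le Z_A(\xi^\star)\le Z_A(\xi^w)+2=2.$$
Conditioning on $\xi_o$ and applying (3) for each fixed $w$, we obtain
$$c_t(p)=p\int\mathbb P_p\bigl(o\in C_t(\xi^w)\bigr)\,\nu_o(dw)\le p\int\mathbb P_p\bigl(Z_{R_t(w)}\le2\bigr)\,\nu_o(dw)\le q\,\mathbf E\,\theta^{|R_t|}.$$
By (2) and Lemma 4,
$$\mathbb E_pV=\sum_{t\ge0}c_t(p)\le\frac{2q}{\kappa}\sum_{n\ge1}n^2\theta^n<\infty.\tag{4}$$

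### Part (i)

Let $p\ge1/2$. For every $r<1/2$, part (ii) and (2) show that $c_t(r)\to0$. By Lemma 2(a) and (1),
$$s_t(p)\le s_t(r)=1-2r+c_t(r)\longrightarrow1-2r.$$
Letting $r\uparrow1/2$ gives $s_t(p)\to0$. Then $c_t(p)\to2p-1$ by (1), and (2) yields
$$\mathbb E_pV_t=(2p-1)t+o(t).$$

It remains to show that $V=\infty$ almost surely. By Lemma 2(a), it suffices to take $p=1/2$. Since $s_t(1/2)\to0$, the event that $o$ is a spot and is never visited has probability zero.

Let $B$ be a finite set containing $o$, and let $\xi^B\le\xi$ be obtained by putting spots on all of $B$. The law of $\xi^B$ is $\mathbb P_{1/2}$ conditioned on an event of probability $2^{-|B|}>0$. So, almost surely, some car visits $o$ in $\xi^B$. This car starts outside $B$, and by Lemma 2(a) it also visits $o$ in $\xi$.

There are only countably many such sets $B$. Hence, almost surely, no finite set contains the starting sites of all the cars that visit $o$. Thus infinitely many distinct cars visit $o$, and $V=\infty$. ∎

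## 4. Remarks

These remarks are not needed for the proof.

**Parking probabilities.** We have shown that $c_t(p)\to(2p-1)^+$ and $s_t(p)\to(1-2p)^+$. So for $0<p<1$, a given car parks with probability $\min\{1,(1-p)/p\}$, and a given spot is filled with probability $\min\{1,p/(1-p)\}$. This is the second theorem of the original paper [5, Theorem 2.2].

**An explicit bound.** For $0<p<1/2$, let $\varepsilon=1-2p$ and take $q=p+\varepsilon/4$. Then $1-2q=\varepsilon/2$ and $\log(q/p)\ge(q-p)/q\ge\varepsilon/2$. Hence $\theta\le e^{-\varepsilon^2/8}\le1-\varepsilon^2/9$. Since $\sum_n n^2\theta^n\le2(1-\theta)^{-3}$, (4) gives
$$\mathbb E_pV\le\frac{1458}{\kappa\,(1-2p)^6}$$
for every graph and kernel covered by the theorem. We do not claim that the exponent is optimal. The sharp orders on $\mathbb Z^d$ are in [2].

**Hypothesis (H) is necessary.** Suppose that the set $F$ of vertices accessible from $o$ is finite, and let $0<p<1$. No car can leave $F$. Since $K$ is doubly stochastic, no car can enter $F$ either. With positive probability $F$ contains only spots, and then $V=0$. With positive probability $F$ contains only cars, and then some site of $F$ is visited infinitely often. By transitivity, $0<\mathbb P_p(V=\infty)<1$, so both parts of the theorem fail.

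## References

1. G. Barnes and U. Feige, *Short random walks on graphs*, SIAM J. Discrete Math. 9 (1996), 19–28.
2. A. Bou-Rabee and C. Panagiotis, *Sharpness and critical scaling of parking*, arXiv:2609.02820 (2026).
3. M. Cabezas, L. T. Rolla and V. Sidoravicius, *Non-equilibrium phase transitions: activated random walks at criticality*, J. Stat. Phys. 155 (2014); arXiv:1307.4450.
4. M. Cabezas, L. T. Rolla and V. Sidoravicius, *Recurrence and density decay for diffusion-limited annihilating systems*, Probab. Theory Related Fields 170 (2018), 587–615.
5. M. Damron, J. Gravner, M. Junge, H. Lyu and D. Sivakoff, *Parking on transitive unimodular graphs*, Ann. Appl. Probab. 29 (2019), 2089–2113; arXiv:1710.10529.
6. M. Damron, H. Lyu and D. Sivakoff, *Stretched exponential decay for subcritical parking times on $\mathbb Z^d$*, Random Structures Algorithms 59 (2021); arXiv:2008.05072.
7. T. Johnson, M. Junge, H. Lyu and D. Sivakoff, *Particle density in diffusion-limited annihilating systems*, arXiv:2005.06018.
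8. R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.
9. M. Przykucki, A. Roberts and A. Scott, *Parking on the integers*, arXiv:1907.09437.
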